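\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jump}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\tilde{\eta}}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}

\title{A short proof of compressible, inviscid\\ Rayleigh-Taylor ill-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Tice showed that the Euler equations for two compressible, barotropic fluids under gravity are ill-posed near a steady state in which the heavier fluid is on top: no Sobolev norm of the data gives a Lipschitz bound for the $H^3$ norm of the solution, however short the time interval. We give a short, elementary proof. We integrate the non-linear solution against a single normal mode, obtained from the intermediate value theorem. The resulting scalar $Z(t)$ satisfies $Z'=\lambda Z$ up to a small error, with $\lambda$ as large as we please, and the theorem follows by integrating this equation. The proof needs no minimization, Fourier synthesis, linear uniqueness theorem, or compactness. It also excludes H\"older bounds with exponent greater than $1/2$, and it uses explicit data that satisfy the compatibility conditions of every order.
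\end{abstract}

\section{Introduction}

\subsection{The problem in Eulerian coordinates}

Two immiscible, inviscid fluids fill the slab $\Omega=\R^2\times(-m,\ell)$, one above and one below a moving interface. Their densities $\rho_\pm>0$ and velocities $u_\pm$, with $+$ marking the upper fluid, obey
\begin{equation}\label{euler}
\dt\rho_\pm+\diverge(\rho_\pm u_\pm)=0,\qquad
\dt u_\pm+u_\pm\cdot\nabla u_\pm+\nabla h_\pm(\rho_\pm)=-ge_3 .
\end{equation}
Here $g>0$, the pressure laws $P_\pm\in C^\infty((0,\infty))$ have $P_\pm'>0$, and $h_\pm(s)=\int_1^sP_\pm'(r)\,dr/r$ are the enthalpies. The interface moves with the fluids, and the pressure and normal velocity do not jump across it. The normal velocity is zero on the walls $\{x_3=-m\}$ and $\{x_3=\ell\}$.

\subsection{The steady state}

Let $\Omega_-=\R^2\times(-m,0)$ and $\Omega_+=\R^2\times(0,\ell)$. We write $f_\pm$ for the restrictions of $f$ to $\Omega_\pm$, omit the subscripts when a formula holds on both sides, and set $\jump{f}=(f_+-f_-)\vert_{x_3=0}$.

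Fix densities $\rho_0^+>\rho_0^->0$ with $P_+(\rho_0^+)=P_-(\rho_0^-)$. Fluids at rest in $\Omega_\pm$ with density $\rho_0(x_3)=h_\pm^{-1}(h_\pm(\rho_0^\pm)-gx_3)$ then solve \eqref{euler}. As in \cite{GT}, we assume that such $\rho_0^\pm$ exist and that this formula is defined on the closed intervals $[-m,0]$ and $[0,\ell]$. On each of them $\rho_0$ and $\kappa:=\rho_0/P'(\rho_0)=1/h'(\rho_0)$ are smooth and positive, and
\begin{equation}\label{steady}
\rho_0'=-g\kappa,\qquad \jump{P(\rho_0)}=0,\qquad \jump{\rho_0}>0 .
\end{equation}

\subsection{Piecewise Sobolev spaces and notation}

Derivatives are always taken separately in $\Omega_+$ and $\Omega_-$, and $H^k(\Omega)$ means $H^k(\Omega_+)\oplus H^k(\Omega_-)$. The norm of a triple is the sum of the three norms. We write $x=(x',x_3)$ and identify $\{x_3=0\}$ with $\R^2$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and those called $c$, depend only on $P_\pm,\rho_0^\pm,g,m,\ell$ and on two cutoff functions fixed in Section \ref{s:nonlinear}.

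\subsection{Main results and plan of the paper}

The main theorem of Guo and Tice \cite[Theorem 5.2]{GT} says that this problem, written in Lagrangian coordinates, fails to have a property called $EE(k)$ for every $k\ge3$. The property asks that data close to the steady state in $H^k$ launch solutions on a common time interval, with the $H^3$ size of the perturbation at most a constant times its initial $H^k$ size. The theorem is a compressible counterpart of the ill-posedness result of Ebin \cite{Ebin}.

The proof in \cite{GT} finds normal modes by constrained minimization and estimates them in all Sobolev spaces. It superposes them into rapidly growing linear solutions, and proves linear uniqueness through energy estimates for band-limited solutions. Finally, it uses compactness to show that rescaled non-linear solutions converge to a growing linear one. The later treatments that we know keep this scheme; see for instance \cite{DJJ} for rotating fluids.

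We reprove the theorem (Theorem \ref{main}) by using a normal mode as a \emph{test function}. There are three steps.
\begin{enumerate}
\item A non-linear solution of size $M$ solves the linearized equations up to $O(M^2)$ in $L^2$ (Lemma \ref{residual}).
\item For each large frequency $N$ there is a normal mode with growth rate $\lambda\asymp\sqrt N$ (Lemma \ref{mode}).
\item Testing the first against the second shows that certain data of size about $\ep$ force $M\gtrsim\sqrt\ep$ (Proposition \ref{lower}).
\end{enumerate}
Beyond calculus and linear ODE theory, we use only the Sobolev embedding and trace theorems. The conclusion is somewhat stronger than that of \cite{GT}; see Remark \ref{stronger}.

The formulation of the problem is taken from \cite{GT}, as is the idea that the rate $\sqrt N$ beats any loss of derivatives. Reducing a normal mode problem to a scalar ODE and a dispersion relation is classical \cite{Chandra,Livescu}. Testing a non-linear equation against an eigenfunction goes back at least to Kaplan \cite{Kaplan}. Periodic modes are cut off horizontally by Jiang, Jiang and Jiang \cite{JJJ} in the viscous problem, and M\'etivier \cite{Met} measures Hadamard instability by the failure of H\"older estimates. Our contribution is to combine these devices so that no solution theory for the linearized problem is needed.

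The three steps occupy Sections \ref{s:lagrange}, \ref{s:mode} and \ref{s:nonlinear}. Section \ref{s:linear} recovers the linear ill-posedness theorem of \cite{GT}; it is not used in the proof of Theorem \ref{main} and may be skipped.

\section{The equations in Lagrangian coordinates}\label{s:lagrange}

\subsection{The perturbed problem}

Let $\eta=Id+\te$ be the flow map, defined on $\Omega_\pm$, and let $v=u\circ\eta$ and $q=\rho\circ\eta=\rho_0+\sigma$. Define $B$ and $\psi$ by
\[
(I-B)^T=(I+D\te)^{-1},\qquad \psi=h(q)-h(\rho_0)+g\te_3 .
\]
The \emph{perturbed problem} of \cite[Section 5]{GT} consists of the equations
\begin{equation}\label{perturb}
\begin{cases}
\dt\te=v,\\
\dt\sigma+q\,(\diverge v-\tr(BDv))=0,\\
\dt v+(I-B)\nabla\psi=0
\end{cases}
\end{equation}
in $\Omega_\pm$, the condition $v_3=0$ on the walls, and the jump conditions
\begin{equation}\label{jumps}
(v_+(x)-v_-(y))\cdot n(x)=0,\qquad P_+(q_+(x))=P_-(q_-(y))
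\end{equation}
for $x\in\{x_3=0\}$. Here $n$ is the unit vector along $\partial_1\eta_+\times\partial_2\eta_+$. Because the fluids can slip, $y=y(x,t)\in\{x_3=0\}$ is the label of the lower particle touching the upper particle $x$, so that
\begin{equation}\label{slip}
y+\te_-(y)=x+\te_+(x).
\end{equation}
(In \cite{GT}, $y$ is called $S_-$, and $\psi$ is written as $h'(\rho_0)\sigma+g\te_3+\mathcal R$ with $\mathcal R$ a Taylor remainder.)

By a \emph{solution on $(0,T)$} we mean a solution $(\te,v,\sigma)\in L^\infty((0,T);H^3(\Omega))$ of this problem. Its \emph{size} is
\[
M=\operatorname*{ess\,sup}_{0<t<T}\norm{(\te,v,\sigma)(t)}_{H^3}.
\]
We write $z=e_3\cdot\te_+\vert_{x_3=0}$ for the vertical displacement of the interface.

\subsection{Linearization with a quadratic error}

\begin{lem}\label{residual}
There is $M_0\in(0,1)$ with the following property. If $T\le1$, then any solution on $(0,T)$ with $\te(0)=0$ and size $M\le M_0$ satisfies, for almost every $t$,
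\begin{align}
\dt v+\nabla\psi&=O(M^2), & \kappa\,\dt\psi+\diverge(\rho_0v)&=O(M^2) &&\text{in }L^2(\Omega),\label{bulk}\\
\jump{v_3}&=O(M^2), & \jump{\rho_0\psi}-g\jump{\rho_0}z&=O(M^2) &&\text{in }L^2(\R^2),\label{surface}
\end{align}
as well as $\norm{\psi}_{H^1}+\norm{z}_{L^2}\lesssim M$.
\end{lem}

\begin{proof}
By the Sobolev embedding and trace theorems, $\te,v,\sigma$ are $O(M)$ in $C^1(\overline{\Omega}_\pm)$ and their traces are $O(M)$ in $L^2(\R^2)$. If $M_0$ is small, it follows that $q\ge\rho_0/2$, that $\te_-$ is $\frac12$-Lipschitz, that $\abs{B}+\abs{n-e_3}\lesssim M$, and that $\norm{\psi}_{H^1}\lesssim M$.

From \eqref{perturb} we get $\dt v+\nabla\psi=B\nabla\psi$ and
\[
\dt\psi=-P'(q)(\diverge v-\tr(BDv))+gv_3=-P'(\rho_0)\diverge v+gv_3+O(M\abs{Dv}).
\]
Since $\kappa P'(\rho_0)=\rho_0$ and $g\kappa=-\rho_0'$, this proves \eqref{bulk}.

On the interface, \eqref{slip} gives $\abs{y-x}\le\abs{\jump{\te}(x)}+\frac12\abs{y-x}$, that is, $\abs{y-x}\le2\abs{\jump{\te}(x)}$. Replacing $y$ by $x$ and $n$ by $e_3$ in \eqref{jumps} therefore makes a pointwise error $O(M\abs{\jump{\te}}+M\abs{\jump{v}})$. Hence $\jump{v_3}$ and $\jump{P(q)}$ are $O(M^2)$ in $L^2(\R^2)$. So is $\jump{\te_3}=\int_0^t\jump{v_3}$. Finally, $P'(\rho_0)=\rho_0h'(\rho_0)$, so Taylor's formula gives
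\[
\rho_0\psi=g\rho_0\te_3+P(q)-P(\rho_0)+O(\sigma^2).
\]
Take the jump of both sides. As $\jump{P(\rho_0)}=0$ and $\jump{\rho_0\te_3}=\jump{\rho_0}z+\rho_0^-\jump{\te_3}$, we obtain the rest of \eqref{surface}.
\end{proof}

In particular $v$, $\psi$ and $z$ are Lipschitz functions of $t$ with values in $L^2$.

\section{Construction of a growing mode}\label{s:mode}

Without their error terms, \eqref{bulk} and \eqref{surface} suggest the ansatz
\begin{equation}\label{ansatz}
\te=\nabla\Psi,\qquad v=\lambda\nabla\Psi,\qquad\psi=-\lambda^2\Psi,\qquad\text{where }\Psi=e^{\lambda t+i\xi\cdot x'}\varphi(x_3).
\end{equation}
With $N=\abs{\xi}$, it leads to the scalar problem
\begin{equation}\label{ode}
(\rho_0\varphi')'=(N^2\rho_0+\lambda^2\kappa)\varphi,\qquad \varphi'(-m)=\varphi'(\ell)=0,\qquad\varphi'(0^\pm)=1,
\end{equation}
posed separately on $[-m,0]$ and $[0,\ell]$, and to the dispersion relation
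\begin{equation}\label{dispersion}
-\lambda^2\jump{\rho_0\varphi}=g\jump{\rho_0}.
\end{equation}

\begin{lem}\label{mode}
For every large $N$ there are $\lambda\asymp\sqrt N$ and a real function $\varphi$, smooth on $[-m,0]$ and on $[0,\ell]$, that solve \eqref{ode}--\eqref{dispersion} and satisfy
\begin{equation}\label{mode_bounds}
\abs{\varphi}\lesssim N^{-1},\qquad\abs{\varphi'}\lesssim1,\qquad\varphi'\ge\tfrac12\ \text{ on }(0,N^{-2}).
\end{equation}
\end{lem}

\begin{proof}
First let $\lambda\in[0,N]$ be arbitrary, so that $V:=N^2\rho_0+\lambda^2\kappa\asymp N^2$. On $[-m,0]$ solve $(\rho_0f')'=Vf$ with $f(-m)=1$ and $f'(-m)=0$. Since $V>0$, both $f$ and $\rho_0f'$ increase. Thus $f\ge1$, and two integrations give $f(0)\ge1+cN^2\ge2$. Integrating the identity $((\rho_0f')^2)'=\rho_0V(f^2)'$ now yields
\[
f'(0)^2\asymp N^2(f(0)^2-1)\asymp N^2f(0)^2 .
\]
So $\varphi=f/f'(0)$ solves \eqref{ode} on $[-m,0]$, with $0<\varphi\le\varphi(0^-)\asymp N^{-1}$ and $\abs{\varphi'}\lesssim1$. The same argument, run downward from $x_3=\ell$, has $f'(0)<0$. It gives a solution on $[0,\ell]$ with $0<-\varphi\le-\varphi(0^+)\asymp N^{-1}$ and $\abs{\varphi'}\lesssim1$. By the equation, $\abs{\varphi''}\lesssim N$, which gives the last bound in \eqref{mode_bounds}.

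The left side of \eqref{dispersion} is thus a continuous function of $\lambda\in[0,N]$ comparable to $\lambda^2/N$. It is zero at $\lambda=0$, and for large $N$ it exceeds $g\jump{\rho_0}>0$ at $\lambda=N$. Hence \eqref{dispersion} has a root in $[0,N]$, and any such root satisfies $\lambda^2\asymp N$.
\end{proof}

\section{The linear problem}\label{s:linear}

We pause to note that Lemma \ref{mode} also yields \cite[Theorem 4.5]{GT}, by the superposition used there. The linearized problem is
\begin{equation}\label{linear}
\dt\te=v,\qquad\dt\sigma+\rho_0\diverge v=0,\qquad\dt v+\nabla(h'(\rho_0)\sigma+g\te_3)=0,
\end{equation}
with $\jump{v_3}=\jump{P'(\rho_0)\sigma}=0$, and $v_3=0$ on the walls.

\begin{thm}
For any integers $j,k\ge0$ and any $T_0,\alpha,\delta>0$, the linearized problem has a real solution with $\norm{(\te,v,\sigma)(0)}_{H^j}\le\delta$ and $\norm{v(t)}_{H^k}\ge\norm{\te(t)}_{H^k}\ge\alpha$ for all $t\ge T_0$.
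\end{thm}

\begin{proof}
Take $\te,v$ from \eqref{ansatz} and put $\sigma=-\rho_0\diverge\te$. By \eqref{steady} and \eqref{ode},
\[
h'(\rho_0)\sigma+g\te_3=-\kappa^{-1}\diverge(\rho_0\nabla\Psi)=-\lambda^2\Psi .
\]
So \eqref{linear} holds, and \eqref{ode}--\eqref{dispersion} give the wall and jump conditions.

Let $\lambda(N)$ be the least root of \eqref{dispersion} in $[0,N]$. The solution of \eqref{ode} is continuous in $(N,\lambda)$, so $\lambda(N)$ is lower semicontinuous and the modes are measurable in $\xi$. Integrate them over the annulus $R\le\abs{\xi}\le R+1$ and divide by the square root of its area. The result is a solution, and it is real by the symmetry $\xi\mapsto-\xi$. Differentiating \eqref{ode} gives $\vert\varphi^{(i)}\vert\le C_iN^{i-1}$ for every $i$. By Plancherel's theorem and \eqref{mode_bounds},
\[
\norm{(\te,v,\sigma)(0)}_{H^j}\le K_jR^{j+1},\qquad\norm{\te(t)}_{L^2}\gtrsim R^{-1}e^{ct\sqrt R},
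\]
with $K_j$ independent of $R$. Also $\norm{v(t)}_{H^k}\ge\norm{\te(t)}_{H^k}$, because $\lambda\ge1$. Multiply the solution by $\delta/(K_jR^{j+1})$ and take $R$ large.
\end{proof}

\section{Ill-posedness of the non-linear problem}\label{s:nonlinear}

The following notion is that of \cite[Definition 5.1]{GT}.

\begin{definition}\label{EE}
Let $k\ge3$. The perturbed problem has property $EE(k)$ if there are $\delta,t_0,C>0$ and a function $F$ on $[0,\delta)$ with $0\le F(s)\le Cs$ for which the following is true. Every triple with $\norm{(\te_0,v_0,\sigma_0)}_{H^k}<\delta$ is the initial value of a solution on $(0,t_0)$ such that $Id+\te(t)$ is invertible for $0\le t<t_0$ and
\[
\sup_{0\le t<t_0}\norm{(\te,v,\sigma)(t)}_{H^3}\le F\big(\norm{(\te_0,v_0,\sigma_0)}_{H^k}\big).
\]
\end{definition}

Our data leave the positions and densities unchanged, and give the fluid a small vertical push just above the interface. Fix a real $\chi\in C_c^\infty(\R^2)$ with $\norm{\chi}_{L^2}=1$, and $\beta\in C_c^\infty((0,1))$ with $\beta\ge0$ and $\int\beta=1$. For large $N$ put
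\[
\ep=e^{-N^{1/4}},\qquad a(x')=\ep\chi(\ep x')\cos(Nx_1),\qquad v^N(x)=\ep\,a(x')\,N^2\beta(N^2x_3)\,e_3 .
\]
Then $\norm{a}_{L^2}^2=\int\chi(x')^2\cos^2(Nx_1/\ep)\,dx'\to\frac12$ as $N\to\infty$. By the product rule,
\begin{equation}\label{data}
\norm{\nabla a}_{L^2}\lesssim N,\qquad\norm{\Delta a+N^2a}_{L^2}\lesssim\ep N,\qquad\norm{v^N}_{H^k}\le C_k\,\ep N^{2k+1},
\end{equation}
with $C_k$ independent of $N$.

\begin{prop}\label{lower}
Let $0<T\le1$ and let $N$ be large, depending on $T$. Every solution on $(0,T)$ with initial value $(0,v^N,0)$ has size $M\gtrsim\sqrt\ep$.
\end{prop}

\begin{proof}
We may assume that $M\le\sqrt\ep$, and then Lemma \ref{residual} applies for large $N$. Take $\lambda,\varphi$ from Lemma \ref{mode} and let $\Phi(x)=a(x')\varphi(x_3)$. Then $\partial_3\Phi=0$ on the walls, and $\partial_3\Phi=a$ on both sides of the interface. By \eqref{ode}, \eqref{mode_bounds} and \eqref{data} we have, in $L^2(\Omega)$,
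\begin{equation}\label{test}
\Phi=O(N^{-1}),\quad\nabla\Phi=O(1),\quad\diverge(\rho_0\nabla\Phi)-\lambda^2\kappa\Phi=\rho_0\varphi\,(\Delta a+N^2a)=O(\ep).
\end{equation}
Define two Lipschitz functions of time,
\[
X=\int_\Omega\rho_0\,v\cdot\nabla\Phi=O(M),\qquad
Y=\int_\Omega\kappa\psi\Phi-\jump{\rho_0\varphi}\int_{\R^2}az=O(M/N).
\]
We differentiate them using \eqref{bulk} and integrate by parts in $\Omega_\pm$. The walls contribute nothing, since $\partial_3\Phi=v_3=0$ there. For $X$ we find
\begin{align*}
X'&=\int_\Omega\psi\diverge(\rho_0\nabla\Phi)+\int_{\R^2}a\jump{\rho_0\psi}+O(M^2)\\
&=\lambda^2\int_\Omega\kappa\psi\Phi+g\jump{\rho_0}\int_{\R^2}az+O(M^2+\ep M)&&\text{by \eqref{test} and \eqref{surface}}\\
&=\lambda^2Y+O(M^2+\ep M)&&\text{by \eqref{dispersion}.}
\end{align*}
For $Y$ we use $\jump{\rho_0\varphi v_3}=\jump{\rho_0\varphi}\dt z+\rho_0^-\varphi(0^-)\jump{v_3}$ and \eqref{surface} to find
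\[
Y'=X+\int_{\R^2}a\big(\jump{\rho_0\varphi v_3}-\jump{\rho_0\varphi}\dt z\big)+O(M^2/N)=X+O(M^2/N).
\]
Since $\lambda\le N$, the function $Z=X+\lambda Y$ satisfies
\[
Z=O(M),\qquad Z'=\lambda Z+O(M^2+\ep M).
\]
Multiply the equation by $e^{-\lambda t}$ and integrate over $(0,T)$. Because $\lambda\asymp\sqrt N$, we have $e^{-\lambda T}\le\ep$ for large $N$, and so
\[
Z(0)\lesssim e^{-\lambda T}M+M^2+\ep M\lesssim M^2+\ep M\lesssim\sqrt\ep\,M .
\]
On the other hand, $\psi$ and $z$ vanish at $t=0$. Hence $Y(0)=0$, and \eqref{mode_bounds} gives
\[
Z(0)=X(0)=\ep\norm{a}_{L^2}^2\int_0^{N^{-2}}\rho_0\,\varphi'\,N^2\beta(N^2x_3)\,dx_3\gtrsim\ep .
\]
The last two displays show that $M\gtrsim\sqrt\ep$.
\end{proof}

\begin{thm}[Guo--Tice]\label{main}
Property $EE(k)$ fails for every $k\ge3$.
\end{thm}

\begin{proof}
Suppose that $EE(k)$ holds, and let $T=\min\{t_0,1\}$. By \eqref{data}, $\norm{v^N}_{H^k}<\delta$ for large $N$. So there is a solution on $(0,T)$ with initial value $(0,v^N,0)$, and by Proposition \ref{lower} its size satisfies
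\begin{equation}\label{final}
c\sqrt\ep\le M\le C\norm{v^N}_{H^k}\le CC_k\,\ep N^{2k+1}.
\end{equation}
Since $\ep=e^{-N^{1/4}}$, this is false for large $N$.
\end{proof}

\begin{remark}\label{stronger}
The proof gives more than the statement, in two ways. First, the contradiction persists if we assume only $F(s)\le Cs^\theta$ for some $\theta>1/2$, since the right side of \eqref{final} then becomes $C(C_k\ep N^{2k+1})^\theta=o(\sqrt\ep)$. Second, Definition \ref{EE} places no compatibility conditions on the data, but we have taken no advantage of this. Since $v^N\in C_c^\infty(\Omega_+)$, our data agree with the steady state near the interface and the walls. The theorem therefore remains true if $EE(k)$ is required only of smooth, compactly supported data that satisfy the compatibility conditions of every order.
\end{remark}

\end{document}
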